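\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bw{{\bf w}}
\def\bv{{\bf v}}
\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\btau{\boldsymbol\tau}
\def\bnu{\boldsymbol\nu}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cI{\mathcal I}
\def\fb{\mathfrak b}
\def\fh{\mathfrak h}
\def\fu{\mathfrak u}
\def\fS{\mathfrak S}
\def\hpsi{\widehat\psi}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Inhomogeneous TASEP and multidegrees]{Inhomogeneous multispecies TASEP on a ring: multidegrees, positivity and factorization}
\author{Claude}
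\date{Autonomous unpublished manuscript}
\keywords{Asymmetric Simple Exclusion Process, Multidegrees, Schubert Polynomials}

\begin{abstract}
We consider the multispecies TASEP on a ring with exchange rates $\tau_a-\nu_b$. We identify each unnormalized stationary probability with the multidegree of an explicit variety, formed by the inverses of a linear space of triangular matrices over $\bC[[t]]$. We deduce that it is a polynomial with nonnegative integer coefficients in the rates themselves, and a Graham-positive combination of double Schubert polynomials. We find its factorization into irreducible polynomials, and show that it is a product of rates and double Schubert polynomials exactly for the evil-avoiding configurations of Kim and Williams. Positivity in the rates extends, in Laurent form, to arbitrary species content, even when every particle carries its own parameters.
\end{abstract}

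\maketitle

\section{Introduction}

Exclusion processes are among the few driven many-particle systems whose stationary states can be computed exactly \cite{Der}. In the totally asymmetric process (TASEP) with several species, the stationary state has proved to be of interest to combinatorialists as well, because of its links with queues \cite{FM}, affine Weyl groups \cite{Lam} and Schubert calculus \cite{LW}.

This paper concerns the inhomogeneous model introduced by Cantini \cite{C}. Particles $1,\dots,N$ fill a ring of $N\geq3$ sites. If $a<b$ and $a$ is the left neighbor of $b$, the two are exchanged at rate
$$
r_{ab}=\tau_a-\nu_b .
$$
The stationary probabilities are proportional to \emph{components} $\psi_\bw(\btau,\bnu)$, indexed by the configurations $\bw$ and normalized by
\be\label{norm}
\psi_{12\dots N}=\prod_{a<b}r_{ab}^{\,b-a-1}.
\ee

Two specializations predate \cite{C}. For $\bnu=\btau$, Karimipour \cite{Ka} found the stationary measure to be uniform. For $\bnu=0$, Lam and Williams \cite{LW} conjectured that the components are nonnegative sums of Schubert polynomials. In that case a formula in terms of the multiline queues of \cite{FM} was proposed by Ayyer and Linusson \cite{AL} and proved by Arita and Mallick \cite{AM}.

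For general $\bnu$, Cantini expressed $\psi_\bw$ as a product of rates and double Schubert polynomials when $\bw=h\dots21(h+1)\dots N$. He conjectured that every component has nonnegative coefficients in $\btau$ and $-\bnu$. Kim and Williams \cite{KW} extended the product formula to all $\bw$ with $w_1=1$ that are \emph{evil-avoiding}, meaning that they avoid the patterns $2413$, $3214$, $4132$, $4213$. They conjectured that in all other cases a sum of at least two Schubert polynomials is needed.

Very recently Defant \cite{D} proved the positivity conjectures of Lam--Williams and of Cantini.\footnote{Our comparison with \cite{D} refers to the results stated in its abstract.} Put $\nu^c_j=\nu_{N+1-j}$. Using Cantini's exchange equations and a tower of projective bundles, he showed that $\psi_\bw$ is a nonnegative integer combination of products $\fS_\sigma(\btau)\fS_\rho(-\bnu^c)$ of single Schubert polynomials. This remains true after the largest product of rates is divided out.

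\vskip .3cm

Our results rest on a geometric formula for all the components. Given $a<b$, start at particle $a$ and walk to the right to $a+1$, then to $a+2$, and so on up to $b$. Let $d_{ab}(\bw)\leq b-a-1$ be the number of full turns made. Define the \emph{reduced component} $\hpsi_\bw$ by
\be\label{reduced}
\psi_\bw=\hpsi_\bw\prod_{a<b}r_{ab}^{\,b-a-1-d_{ab}(\bw)} .
\ee
The product of rates in eq.(\ref{reduced}) is the trivial factor of \cite{KW}.

\begin{theorem}\label{th-mdeg}
Consider the invertible upper triangular $N\times N$ matrices $M$ over $\bC[[t]]$ such that $t^{d_{ab}(\bw)}$ divides $(M^{-1})_{ab}$ for all $a<b$. Give every coefficient of the series $M_{ab}$ the weight $\tau_a-\nu_b$. Then $\hpsi_\bw$ is the multidegree of the closure of this set in the space of upper triangular matrices.
\end{theorem}

\begin{theorem}[Positivity]\label{th-pos}
Let $f$ be $\psi_\bw$ or $\hpsi_\bw$, for any configuration $\bw$.
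\begin{enumerate}
\item $f$ is a polynomial in the rates $r_{ab}$, $a<b$, with nonnegative integer coefficients.
\item In the expansion $f=\sum_\sigma c_\sigma\,\fS_\sigma(\btau,\bnu^c)$ in double Schubert polynomials, every $c_\sigma$ lies in $\bN[\nu^c_2-\nu^c_1,\ \nu^c_3-\nu^c_2,\dots]$.
\end{enumerate}
\end{theorem}

Here the $\nu^c_j$ with $j>N$ are auxiliary indeterminates. Part (1) strengthens Cantini's conjecture. Positivity in $\btau$ and $-\bnu$ makes the sign of $\psi_\bw$ evident only where all the $\tau_a$ exceed all the $\nu_b$. Part (1) does so wherever the rates are positive, for instance in Karimipour's case. Part (2) is positivity in the sense of Graham \cite{G}. It is the two-parameter form of the Lam--Williams conjecture, to which it reduces at $\bnu=0$. Our proof also gives back Defant's expansion.

Next we factor the components completely. Call $k$ a \emph{cut} of $\bw$ if the particles $1,\dots,k$ occupy an arc of consecutive sites. Let $1=k_0<k_1<\dots<k_s=N-1$ be the cuts. Let $\bw^{(i)}$ be obtained from $\bw$ by sorting $1,\dots,k_{i-1}$ increasingly within their arc, and likewise $k_i+1,\dots,N$.

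\begin{theorem}[Factorization]\label{th-fact}
We have $\hpsi_\bw=\prod_{i=1}^s\hpsi_{\bw^{(i)}}$. Each factor is either $1$, or irreducible over $\bC$ and not proportional to a rate.
\end{theorem}

The splitting at a cut is due to Cantini \cite{C}, and for $\bnu=0$ to Aas and Sj\"ostrand \cite{AS}. The new statement is that nothing splits further. It lets us determine the exact range of the product formulas of \cite{C,KW}.

\begin{theorem}\label{th-evil}
For $\bw$ with $w_1=1$ the following are equivalent:
\begin{enumerate}
\item[(a)] up to a constant, $\psi_\bw$ is a product of rates and of double Schubert polynomials $\fS_\sigma(\btau,\bnu^c)$;
\item[(b)] $d_{1N}(\bw^{(i)})\leq1$ for all $i$;
\item[(c)] $\bw$ is evil-avoiding.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is the main theorem of \cite{KW}. Finally, we allow several particles in each species. Split $\{1,\dots,N\}$ into at least two intervals, the species, and allow the exchange $ab\to ba$, at rate $r_{ab}$, only when $a<b$ belong to different species. The particles of one species then keep their cyclic order, which we take to be increasing.

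\begin{theorem}[General content]\label{th-general}
For positive rates this process has a unique rotation invariant stationary measure. The probability of any configuration, divided by that of $12\dots N$, is a Laurent polynomial in the rates of the allowed exchanges, with nonnegative integer coefficients.
\end{theorem}

Three things are not achieved here. We have no explicit rule, extending multiline queues, that lists the monomials in Theorem \ref{th-pos}(1), so this question of \cite{C} is left open. We do not treat the spectral parameters of \cite{C}. Lastly, Theorems \ref{th-fact} and \ref{th-evil} concern generic $\bnu$, and do not exclude further factorizations at $\bnu=0$.

The idea of reading a stationary state as a list of multidegrees comes from work of Di Francesco, Knutson and Zinn-Justin on loop models \cite{DZ,KZ}. The corresponding view of double Schubert polynomials is that of Knutson and Miller \cite{KM}. In contrast with \cite{DZ,KZ,C}, we establish stationarity without the Yang--Baxter equation. We show that the master equation expresses the divisor of a single minor. Conservation of probability then rules out unwanted components, both in this divisor and in later intersections.

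Section \ref{sec-process} sets up the process, and Section \ref{sec-var} the varieties. Theorem \ref{th-mdeg} is proved in Section \ref{sec-div}, Theorems \ref{th-pos}--\ref{th-evil} in Section \ref{sec-structure}, and Theorem \ref{th-general} in Section \ref{sec-general}. Appendix \ref{app-schubert} deals with Schubert polynomials, and Appendix \ref{app-tech} contains two postponed proofs.

\section{Multispecies exclusion processes}\label{sec-process}

A configuration is a permutation $\bw=w_1\dots w_N$, where $w_i$ is the particle at site $i$ and sites are read modulo $N$. Let $\Asc(\bw)$ be the set of sites $i$ with $w_i<w_{i+1}$, and $\Des(\bw)$ the set with $w_i>w_{i+1}$. Let $s_i\bw$ be $\bw$ with the contents of sites $i,i+1$ exchanged. The master equation for the stationary state is
\be\label{master}
\Big(\sum_{i\in\Asc(\bw)}r_{w_iw_{i+1}}\Big)\psi_\bw=\sum_{i\in\Des(\bw)}r_{w_{i+1}w_i}\,\psi_{s_i\bw}.
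\ee
For positive rates the process is irreducible, so the solution is unique up to a scalar \cite{LW,C}.

As in \cite{Lam}, it helps to unroll the ring. A \emph{lift} of $\bw$ is a sequence of integers $p=(p_1<\dots<p_N)$ with $w_{p_a}=a$. For $a<b$ put
$$
d_{ab}(p)=\Big\lfloor\frac{p_b-p_a}N\Big\rfloor,\qquad
r^{d}=\prod_{a<b}r_{ab}^{\,d_{ab}},\qquad |d|=\sum_{a<b}d_{ab}.
$$
The lift is \emph{minimal} if all $d_{a,a+1}(p)$ vanish, and then $d(p)=d(\bw)$. Every lift comes from a minimal one by repeatedly adding $N$ to a tail $p_{k+1},\dots,p_N$. We call $p$ \emph{trivial} if it consists of consecutive integers. In that case $d(p)=0$ and $\bw$ is a rotation of $12\dots N$.

For $i\in\Des(\bw)$, with $b=w_i$ and $a=w_{i+1}$, let $s_ip$ be obtained from $p$ by lowering $p_a$ by one and raising $p_b$ by one.

\begin{lemma}\label{lem-lift}
1) The sequence $s_ip$ is a lift of $s_i\bw$, and $d(s_ip)$ is obtained from $d(p)$ by adding $1$ to $d_{ab}$.\\
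2) Every lift is reached from a trivial lift by such moves.
\end{lemma}
\begin{proof}
1) Particle $a-1$ is not at site $i$ and particle $b+1$ is not at site $i+1$, so the new sequence is increasing. The only difference that crosses a multiple of $N$ is $p_b-p_a$, which passes from $-1$ to $+1$ modulo $N$.

2) Let $p$ be nontrivial and take the least $a$ with $p_{a+1}>p_a+1$. Let $b$ be the particle at site $i+1$, where $i=p_a$. Since $p_1,\dots,p_a$ are consecutive and $a<N$, we have $b>a$. Hence $p_b\geq p_a+1+N$. Raising $p_a$ and lowering $p_b$ by one gives a lift $q$ with $s_iq=p$. We conclude by induction on $|d|$.
\end{proof}

Conservation of probability enters through the following observation.

\begin{lemma}\label{lem-balance}
Let $m_\bw\geq0$ be real numbers. Suppose that the differences
$$
|\Asc(\bw)|\,m_\bw-\sum_{i\in\Des(\bw)}m_{s_i\bw}
$$
are all nonnegative, or all nonpositive. Then they all vanish. If moreover $m$ vanishes on the rotations of $12\dots N$, then $m=0$.
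\end{lemma}
\begin{proof}
Since $i\in\Des(\bw)$ if and only if $i\in\Asc(s_i\bw)$, the differences add up to zero. So each is zero. Then $m_\bw=0$ forces $m_{s_i\bw}=0$ for $i\in\Des(\bw)$, and Lemma \ref{lem-lift} finishes the proof.
\end{proof}

\section{Inverses of triangular matrices}\label{sec-var}

Let a torus $T$ act linearly on a vector space $V$, diagonally in some coordinates. A $T$-stable cycle $Z$ of pure dimension has a \emph{multidegree} $[Z]$, its class in the equivariant Chow ring of $V$. It is a polynomial in the weights. We use the following standard properties \cite{EG}, \cite[Chapter 8]{MS}.
\begin{enumerate}
\item[(M1)] The multidegree is additive. For a coordinate subspace $V'$ it is the product of the weights of the coordinates vanishing on $V'$. If $Z\subset V'$, then $[Z]$ is $[V']$ times the multidegree of $Z$ in $V'$.
\item[(M2)] Let $f$ be a polynomial of weight $\chi$ that vanishes on no component of $Z$, and let $f\cdot Z$ be its divisor on $Z$. Then $[f\cdot Z]=\chi\,[Z]$.
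\item[(M3)] If $Z$ is effective and nonzero, then $[Z]$ is a nonempty sum of products of weights of coordinates. These products come from the components of a Gr\"obner degeneration.
\item[(M4)] Let $T'$ be a subtorus and $\Omega\subset V$ a $T'$-stable open set containing a $T'$-fixed point. Let $\varphi$ be an equivariant open embedding of $\Omega$ in a representation of $T'$. Then $[Z]$ restricts on $T'$ to the multidegree of $\overline{\varphi(Z\cap\Omega)}$, since both can be computed at the fixed point.
\end{enumerate}

Let $\cO=\bC[[t]]$. Let $\fb$ be the ring of upper triangular $N\times N$ matrices over $\cO$, and $\fb^\times$ its group of units. Write $M_{ab}^{(k)}$ for the coefficient of $t^k$ in $M_{ab}$. The torus that rescales rows and columns gives this coordinate the weight $\tau_a-\nu_b$.

All our subvarieties are defined by equations in finitely many coordinates. Closures, codimensions, degrees and multidegrees are computed modulo $t^K$, and do not depend on $K$ once it is large. Our subvarieties of $\fb$ are also cones, so their degree is their multidegree at $\tau_a=1$, $\nu_b=0$.

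For a lift $p$ of $\bw$ define
$$
\cL_p=\{A\in\fb:\ A_{ab}\in t^{d_{ab}(p)}\cO\ \text{ for }a<b\},\qquad
Z_p=\overline{\{A^{-1}:A\in\cL_p\cap\fb^\times\}}.
$$
Inversion is an automorphism of $\fb^\times$ modulo every $t^K$. Hence $Z_p$ is irreducible of codimension $|d(p)|$. For a trivial lift, $Z_p=\fb$.

\begin{example}
For $\bw=132$ and $p=(1,3,5)$ the only nonzero exponent is $d_{13}=1$. The variety $Z_p$ is the quadric $M^{(0)}_{12}M^{(0)}_{23}=M^{(0)}_{13}M^{(0)}_{22}$, and $[Z_p]=r_{12}+r_{23}$.
\end{example}

Let $\iota_k:\fb\to\fb$ multiply the entries $M_{ab}$ with $a\leq k<b$ by $t$.

\begin{proposition}\label{prop-shift}
If $p'$ is obtained by adding $N$ to $p_{k+1},\dots,p_N$, then $Z_{p'}=\iota_k(Z_p)$. Consequently $\deg Z_p$ and
$$
F_\bw:=[Z_p]\big/r^{d(p)}
$$
depend only on $\bw$.
\end{proposition}
\begin{proof}
The map $\iota_k$ is conjugation by a diagonal matrix, so it commutes with inversion. It maps $\cL_p$ onto $\cL_{p'}$. It is also a weight preserving linear isomorphism from $\fb$ onto a coordinate subspace of multidegree $\prod_{a\leq k<b}r_{ab}=r^{d(p')-d(p)}$. Now apply (M1).
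\end{proof}

\section{Divisor equations}\label{sec-div}

Given a lift $p$ of $\bw$, set
\begin{gather*}
I=\{w_i:i\in\Asc(\bw)\},\qquad J=\{w_{i+1}:i\in\Asc(\bw)\},\\
D=\sum_{i\in\Des(\bw)}d_{w_{i+1}w_i}(p).
\end{gather*}
Let $f_p(M)$ be the coefficient of $t^D$ in the minor $\det M_{I,J}$. This polynomial is homogeneous of degree $|\Asc(\bw)|$. Its weight is $\sum_{i\in\Asc(\bw)}r_{w_iw_{i+1}}$, the total rate out of $\bw$.

\begin{lemma}\label{lem-minor}
Let $M\in GL_N(\cO)$, not necessarily triangular. Suppose that $A=M^{-1}$ satisfies $A_{ab}\in t^{d_{ab}}\cO$ for $a<b$, where $d=d(p)$. Then
$$
f_p(M)=\pm\det M^{(0)}\prod_{(a,b)}A_{ab}^{(d_{ab})},
$$
where $(a,b)=(w_{i+1},w_i)$ and $i$ runs over $\Des(\bw)$.
\end{lemma}
\begin{proof}
By Jacobi's identity, $\det M_{I,J}=\pm\det M\cdot\det A_{J^c,I^c}$. The sets $J^c$ and $I^c$ consist of the $w_{i+1}$ and of the $w_i$, respectively, for $i\in\Des(\bw)$.

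Assign to $A_{ab}^{(k)}$ the \emph{length} $p_b-p_a-kN$. A nonzero coefficient has length at most $N-1$. Equality requires that $a<b$, that $k=d_{ab}$, and that $b$ be the left neighbor of $a$.

All monomials in the coefficient of $t^e$ in $\det A_{J^c,I^c}$ have the same total length. By the definition of $D$, this length is
$$
(N-1)\,|\Des(\bw)|+(D-e)N .
$$
So the coefficient vanishes for $e<D$. For $e=D$ it is, up to sign, the displayed product.
\end{proof}

\begin{theorem}[Divisor equations]\label{th-div}
For every lift $p$ of $\bw$ we have the equality of cycles
\be\label{diveq}
\boxed{\ f_p\cdot Z_p=\sum_{i\in\Des(\bw)}Z_{s_ip}\ }
\ee
\end{theorem}
\begin{proof}
Inversion identifies $Z_p\cap\fb^\times$ with an open subset of $\cL_p$. By Lemma \ref{lem-minor}, $f_p$ is there a unit times a product of distinct coordinates of $\cL_p$. By Lemma \ref{lem-lift}, these coordinates cut out the subspaces $\cL_{s_ip}$. As $f_p$ is a polynomial,
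$$
f_p\cdot Z_p=\sum_{i\in\Des(\bw)}Z_{s_ip}+E_p
$$
for an effective cycle $E_p$ supported outside $\fb^\times$. The numbers $m_\bw=\deg Z_p$ are well defined by Proposition \ref{prop-shift}, and
$$
|\Asc(\bw)|\,m_\bw-\sum_{i\in\Des(\bw)}m_{s_i\bw}=\deg E_p\geq0 .
$$
Lemma \ref{lem-balance} gives $E_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-mdeg}]
Take multidegrees in eq.(\ref{diveq}) and divide by $r^{d(p)}$. Since $r^{d(s_ip)}=r_{w_{i+1}w_i}r^{d(p)}$, the $F_\bw$ solve eq.(\ref{master}). Also $F_{12\dots N}=1$. Hence $\psi_\bw=\psi_{12\dots N}F_\bw$, and $\hpsi_\bw=r^{d(\bw)}F_\bw=[Z_p]$ for a minimal lift $p$.
\end{proof}

\section{Structure of the components}\label{sec-structure}

\subsection{Positivity in the rates}\label{sec-rates}

Property (M3) already gives positivity in the $\tau_a-\nu_b$ with $a\leq b$. It remains to remove the weights $\tau_a-\nu_a$. List the diagonal coordinates $M_{aa}^{(k)}$ as $g_1,g_2,\dots$, in order of increasing $k$.

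\begin{proposition}\label{prop-proper}
For all $j$ and all lifts $p$, the set $Z_p\cap\{g_1=\dots=g_j=0\}$ has pure codimension $j$ in $Z_p$.
\end{proposition}
\begin{proof}
Assume the statement up to $j$, for all lifts. Then the effective cycles $W_p=g_j\cdots g_1\cdot Z_p$ are defined. By eq.(\ref{diveq}) and the hypothesis for the lifts $s_ip$, the functions $f_p,g_1,\dots,g_j$ cut out a set of codimension $j+1$ in $Z_p$. So $f_p$ vanishes on no component of $W_p$. Intersections with Cartier divisors commute \cite[Section 2.4]{F}, and therefore
$$
f_p\cdot W_p=\sum_{i\in\Des(\bw)}W_{s_ip}.
$$
Let $V_p$ be the part of $W_p$ formed by the components on which $g_{j+1}$ vanishes, with their multiplicities. The cycle $f_p\cdot V_p$ is at most $f_p\cdot W_p$, and it is supported on $g_{j+1}=0$. Hence
$$
f_p\cdot V_p\leq\sum_{i\in\Des(\bw)}V_{s_ip}.
$$
The maps $\iota_k$ do not affect the diagonal, so $m_\bw=\deg V_p$ depends only on $\bw$. The last inequality says that the differences in Lemma \ref{lem-balance} are nonpositive. For a trivial lift $Z_p=\fb$, so $V_p=0$. The lemma gives $V_p=0$ for all $p$, which is the statement for $j+1$.
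\end{proof}

\begin{proof}[Proof of Theorem \ref{th-pos}(1)]
Work modulo $t^K$ and intersect $Z_p$ with all the diagonal coordinate hyperplanes. This gives an effective cycle in the space of strictly upper triangular matrices. By (M1) and (M2), its multidegree in that space is $[Z_p]$. The weights of that space are the rates, so (M3) applies.
\end{proof}

\begin{remark}
Setting all the rates to $1$ shows that the number of monomials, counted with multiplicity, is the number of multiline queues of type $\bw$.
\end{remark}

\subsection{Double Schubert polynomials}

We now drop triangularity. Let $X_p\subset\Mat_N(\cO)$ be the closure of the set of matrices $M$ in Lemma \ref{lem-minor}. It is irreducible of codimension $|d(p)|$.

\begin{proposition}\label{prop-X}
For every lift $p$ we have $[X_p]=[Z_p]$.
\end{proposition}
\begin{proof}
Inside $GL_N(\cO)$, inversion turns $X_p$ and $\fb$ into transversal coordinate subspaces, whose intersection corresponds to $Z_p$. So it suffices to prove that $X_p\cap\fb=Z_p$ as sets.

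This is clear for trivial lifts. Assume it for $p$ and let $q=s_ip$. Then $X_q\subset X_p$, and $f_p$ vanishes on $X_q$ by Lemma \ref{lem-minor}. By eq.(\ref{diveq}),
$$
X_q\cap\fb\ \subset\ Z_p\cap\{f_p=0\}=\bigcup_{j\in\Des(\bw)}Z_{s_jp}.
$$
Each component of $X_q\cap\fb$ has codimension at most $|d(q)|$ in $\fb$, so it is one of the $Z_{s_jp}$. It therefore meets $GL_N(\cO)$, and so it is $Z_q$. We conclude by Lemma \ref{lem-lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-pos}(2)]
Let $p$ be minimal. The exponent $d_{ab}(p)$ weakly increases when $a$ decreases or $b$ increases. So the conditions on $M^{-1}$ are preserved by multiplication, on either side, by lower triangular matrices over $\cO$. Hence $X_p$ is stable under such multiplication. Reverse the order of the columns. Then $X_p$ satisfies the hypotheses of Lemma \ref{lem-graham} in Appendix \ref{app-schubert}, with $R=\cO/t^K$, ${\bf x}=\btau$ and ${\bf y}=\bnu^c$. This proves the claim for $\hpsi_\bw$.

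The exponents $e_{ab}=b-a-1-d_{ab}(\bw)$ are monotone in the same way, because $p_{a+1}-p_a<N$. So the subspace $Y=\{M:M_{ab}\in t^{e_{ab}}\cO\text{ for }a<b\}$ has the same invariance. We have $\psi_\bw=[X_p\times Y]$, and Lemma \ref{lem-graham} applies with $R=\cO/t^K\times\cO/t^K$.
\end{proof}

\subsection{Trivial factors}

We shall see that no rate divides $\hpsi_\bw$. One case needs a direct argument.

\begin{proposition}\label{prop-corner}
The rate $r_{1N}$ does not divide $\hpsi_\bw$.
\end{proposition}
\begin{proof}
Set $\tau_1=\nu_N=0$, all other $\tau_a=1$, and all other $\nu_b=-1$. The corresponding one-parameter subgroup fixes the entry $M_{1N}$, and has positive weight on all other entries.

Let $p$ be minimal, and let $\Omega$ be the open set where $M_{1N}$ is a unit. It contains a fixed point. Since $d_{a,a+1}=0$, the variety $Z_p$ contains the triangular matrix of ones, whose inverse is bidiagonal. So $Z_p$ meets $\Omega$.

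Moreover $Z_p$ is stable under multiplying the first row by a unit of $\cO$. Dividing the other entries of that row by $M_{1N}$ therefore identifies $Z_p\cap\Omega$ with $\cO^\times\times Z'$, where $Z'$ is a nonempty variety in the remaining entries. By (M4) and (M3), $[Z_p]$ specializes to a positive number. But $r_{1N}$ specializes to $0$.
\end{proof}

\subsection{Recursions}

For $I\subset\{1,\dots,N\}$ let $\bw|_I$ be the configuration obtained by deleting the other particles and their sites. The particles in $I$ keep their parameters. A lift $p$ of $\bw$ induces a lift $p|_I$ of $\bw|_I$, with the same $d_{ab}$ for $a,b\in I$. For $|I|\leq2$ the definitions of Section \ref{sec-var} give $F_{\bw|_I}=1$. Consider the substitution
\be\label{subst}
\tau_b=\nu_b=\lambda\xi_b\qquad(b\notin I),
\ee
where the $\xi_b$ are indeterminates. Put $\xi_a=0$ for $a\in I$.

\begin{proposition}[Recursion]\label{prop-rec}
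Under the substitution (\ref{subst}),
$$
[Z_p]=\lambda^{\deg q}\,q(\xi)\,[Z_{p|_I}]+\text{lower powers of }\lambda,
$$
where $q(\xi)=\prod(\xi_a-\xi_b)^{d_{ab}(p)}$ over the pairs $a<b$ not contained in $I$. Hence $F_\bw\to F_{\bw|_I}$ as $\lambda\to\infty$.
\end{proposition}

The proof is in Appendix \ref{app-tech}. The case $I=\emptyset$ says that $F_\bw=1$ at $\bnu=\btau$, which is Karimipour's result.

Write $\hpsi_\bw=P_1\cdots P_m$ with the $P_j$ irreducible over $\bC$. Since $F_\bw=1$ at $\bnu=\btau$, we can scale the $P_j$ so that
$$
P_j\big|_{\bnu=\btau}=\prod_{a<b}(\tau_a-\tau_b)^{d^j_{ab}},\qquad \sum_jd^j=d(\bw).
$$
We call $G_j=P_j/r^{d^j}$ the \emph{prime factors} of $F_\bw$. Their product is $F_\bw$, and each equals $1$ at $\bnu=\btau$. Note that $G_j=1$ exactly when $P_j$ is a rate. The next lemma is also proved in Appendix \ref{app-tech}.

\begin{lemma}\label{lem-limits}
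Under the substitution (\ref{subst}), each $G_j$ has a limit $G_j^I$ as $\lambda\to\infty$, independent of $\xi$. The prime factors of $F_{\bw|_I}$ can be distributed among the indices $j$ so that $G_j^I$ is the product of those assigned to $j$. Moreover $(G_j^I)^{I'}=G_j^{I'}$ for $I'\subset I$.
\end{lemma}

\subsection{Factorization}

We use the following result of Cantini \cite[Theorem 20]{C}. If $\bw={\bf xy}$ and every letter of ${\bf x}$ exceeds every letter of ${\bf y}$, then $\psi_\bw$ is the product of a polynomial depending only on the word ${\bf x}$ and one depending only on the word ${\bf y}$.

Let $\bw'$ and $\bw''$ be obtained by sorting ${\bf x}$ and ${\bf y}$, respectively. Sorting both gives a rotation of $12\dots N$, so $F_\bw=F_{\bw'}F_{\bw''}$. Applying this at the successive cuts gives
\be\label{split}
F_\bw=\prod_{i=1}^sF_{\bw^{(i)}}.
\ee

For $N=4$, solving eq.(\ref{master}) gives $\hpsi_{1234}=1$ and
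\be\label{table}
\begin{split}
\hpsi_{1423}&=r_{12}+r_{23}+r_{34},\\
\hpsi_{1342}&=r_{12}r_{13}+r_{12}r_{24}+r_{23}r_{24},\\
\hpsi_{1243}&=r_{13}r_{23}+r_{13}r_{34}+r_{24}r_{34},\\
\hpsi_{1324}&=r_{12}r_{13}r_{23}+r_{12}r_{13}r_{34}+r_{12}r_{24}r_{34}+r_{13}r_{23}r_{24}+r_{23}r_{24}r_{34},
\end{split}
\ee
while $F_{1432}=F_{1342}F_{1243}$. The four polynomials (\ref{table}) are multilinear in the independent forms $r_{12},r_{13},r_{23},r_{24},r_{34}$. Each has a prime number of terms and no variable common to all terms. So they are irreducible.

Call a triple $T=\{a<b<c\}$ \emph{reversed} if it appears in $\bw$ in the cyclic order $a,c,b$. Then $F_{\bw|_T}=(r_{ab}+r_{bc})/r_{ac}$, and for other triples $F_{\bw|_T}=1$. By Lemma \ref{lem-limits}, a reversed triple $T$ has $G_j^T\neq1$ for exactly one index $j$. We say that $G_j$ \emph{carries} $T$. By the same lemma, if a prime factor $H$ of $F_{\bw|_I}$ is assigned to $j$, then $G_j$ carries every triple carried by $H$.

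\begin{lemma}\label{lem-carry}
Every prime factor of $F_\bw$ carries a reversed triple. In particular, no rate divides $\hpsi_\bw$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=3$ being clear. Let $N\geq4$, and suppose that $G_j$ carries no triple. By induction, $G_j^I=1$ whenever $|I|=N-1$.

Take $I=\{1,\dots,N-1\}$. A minimal lift restricts to a minimal lift, so the leading coefficient of $\hpsi_\bw$ in $\lambda$ is $q(\xi)\hpsi_{\bw|_I}$. As $G_j^I=1$, the leading coefficient of $P_j$ is divisible by $r_{ab}^{d^j_{ab}}$ for all $a<b<N$. No rate divides $\hpsi_{\bw|_I}$, so $d^j_{ab}=0$ for $b<N$. Likewise $I=\{2,\dots,N\}$ gives $d^j_{ab}=0$ for $a>1$. Thus $G_j=P_j/r_{1N}^k$, where
$$
k=\deg P_j\leq d_{1N}(\bw)\leq N-2 .
$$

Now delete a particle $b$ with $1<b<N$. The denominator of $G_j$ does not involve $\lambda$, so $G_j^I=1$ means that $P_j=r_{1N}^k$ at $\tau_b=\nu_b$. Hence $P_j-r_{1N}^k$ is divisible by $\prod_{1<b<N}(\tau_b-\nu_b)$.

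If $k<N-2$, this forces $P_j=r_{1N}^k$, contrary to Proposition \ref{prop-corner}. If $k=N-2$, then $d_{1N}(\bw)=N-2$, so $\bw$ is a rotation of $N\dots21$. In that case every $\bw^{(i)}$ has $d_{1N}=1$. Since $k\geq2$, the polynomial $P_j$ is not a rate, so by eq.(\ref{split}) it divides some $\hpsi_{\bw^{(i)}}$. This gives $k\leq1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-link}
Two reversed triples with middle elements $b\leq b'$ are carried by the same prime factor, provided that $\bw$ has no cut $k$ with $b\leq k<b'$.
\end{lemma}
\begin{proof}
For $N=4$, reversed triples with the same middle element are carried by the same factor. This follows from the irreducibility of (\ref{table}) and from $F_{1432}=F_{1342}F_{1243}$. By Lemma \ref{lem-limits}, the same holds for any $N$ if the two triples lie in a common four-element set.

Suppose $b=b'$, and read the ring starting from $b$. A triple $\{a<b<c\}$ is reversed exactly when $a$ is read before $c$. Let $\{a,b,c\}$ and $\{a',b,c'\}$ be reversed, with $a$ read no later than $a'$. Then $\{a,b,c'\}$ is reversed, and it lies in a four-element set with each of them. This settles the case $b=b'$.

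It remains to link $k$ with $k+1$ when $k$ is not a cut. The particles $\leq k$ then form at least two maximal arcs, and so do the particles $>k$. We can therefore choose $a<k$ and $c>k+1$ so that small and large particles alternate in the restriction of $\bw$ to $\{a,k,k+1,c\}$. This restriction has cyclic pattern $1324$ or $1423$, so it has a single prime factor. In both patterns, each of $k$ and $k+1$ is the middle element of a reversed triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fact}]
By Lemma \ref{lem-carry}, no reduced component is divisible by a rate. So eq.(\ref{split}) gives $\hpsi_\bw=\prod_i\hpsi_{\bw^{(i)}}$.

Since the outer arcs of $\bw^{(i)}$ are sorted, the middle element $b$ of any of its reversed triples satisfies $k_{i-1}<b\leq k_i$. Also $\bw^{(i)}$ has no cut strictly between $k_{i-1}$ and $k_i$. By Lemma \ref{lem-link}, a single prime factor carries all its reversed triples. By Lemma \ref{lem-carry}, there is no other prime factor.
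\end{proof}

\subsection{Products of Schubert polynomials}

\begin{proof}[Proof of Theorem \ref{th-evil}]
(a)$\Rightarrow$(b). Suppose that $\bv=\bw^{(i)}$ has $d_{1N}(\bv)\geq2$. By Theorem \ref{th-fact}, $\hpsi_\bv$ divides one of the factors $\fS_\sigma(\btau,\bnu^c)$. This factor is nonzero at $\bnu=\btau$, because $\psi_\bw$ is. By (S2) of Appendix \ref{app-schubert}, $\sigma$ lies in the symmetric group $\mathcal S_N$. By (S3),
\be\label{degbound}
\deg_{\tau_k}\hpsi_\bv\leq N-k\qquad\text{for all }k.
\ee
Let $p$ be a minimal lift of $\bv$, and let $k$ be largest with $d_{1k}(p)=0$. The definition of $X_p$ puts no condition on the first $k$ columns of $M^{-1}$. So $X_p$ is stable under permutations of the first $k$ rows of $M$, and $\hpsi_\bv$ is symmetric in $\tau_1,\dots,\tau_k$.

The polynomial $\hpsi_\bv$ does not involve $\nu_1$, by Theorem \ref{th-pos}(1). At $\bnu=\btau$ it equals $\prod(\tau_a-\tau_b)^{d_{ab}(\bv)}$. Hence
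$$
\deg_{\tau_k}\hpsi_\bv=\deg_{\tau_1}\hpsi_\bv\geq\sum_{b>k}d_{1b}(\bv)\geq N-k+1,
$$
which contradicts eq.(\ref{degbound}).

(b)$\Rightarrow$(c). Suppose that $\bw$ contains one of the four patterns. None of them begins with its smallest letter, so we may prepend $w_1=1$. This gives particles $a_1<\dots<a_5$ forming one of the patterns
$$
13524,\qquad 14325,\qquad 15243,\qquad 15324 .
$$
Each of these has $d_{15}=2$, and none has a cut at $2$ or $3$. So $\bw$ has no cut $k$ with $a_2\leq k<a_4$, and $k_{i-1}<a_2<a_4\leq k_i$ for some $i$. Sorting the two outer arcs does not change the cyclic order of our five particles. Therefore $d_{1N}(\bw^{(i)})\geq d_{a_1a_5}(\bw^{(i)})\geq2$.

(c)$\Rightarrow$(a) is \cite[Theorem 1.11]{KW}.
\end{proof}

\section{General species content}\label{sec-general}

We now prove Theorem \ref{th-general}. Write $a\prec b$ if $a$ belongs to a lower species than $b$. A site $i$ is an ascent if $w_i\prec w_{i+1}$, a descent if $w_{i+1}\prec w_i$, and a \emph{tie} otherwise. With these conventions the master equation is still eq.(\ref{master}).

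\subsection*{Lifts}
We require in addition that $p_b-p_a<N$ when $a<b$ are in the same species. The product $r^d$ is now over the pairs $a\prec b$. All lifts of a configuration come from a minimal one by adding $N$ to tails $p_{k+1},\dots,p_N$, where $k$ is the last particle of a species.

Lemmas \ref{lem-lift} and \ref{lem-balance} hold with the same proofs. In part 2) of Lemma \ref{lem-lift}, the inequality $p_b-p_a>N$ forces $a\prec b$. That lemma shows that every configuration leads to a rotation of $12\dots N$. Hence the rotation invariant stationary measure is unique.

\subsection*{Varieties}
Use the block decomposition given by the species. Let $\cI$ be the ring of block diagonal matrices over $\cO$ that are lower triangular modulo $t$. Let $\fu$ be the space of matrices over $\cO$ supported on the pairs $a\prec b$, and put $\fh=\cI\oplus\fu$.

Let $\Pi$ be the block diagonal matrix whose nonzero entries, for a species $\{l,\dots,m\}$, are
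$$
\Pi_{lm}=1,\qquad \Pi_{a+1,a}=t^{-1}\quad(l\leq a<m).
$$
Then $\Pi^{-1}$ has entries in $\cO$, and $\cI\Pi=\Pi\cI$. This last space consists of the block diagonal matrices with entries in $\cO$ on and above the diagonal, and in $t^{-1}\cO$ below it. Define
\begin{gather*}
\cL_p=\{A\in\fh\Pi:\ A_{ab}\in t^{d_{ab}(p)}\cO\ \text{ for }a\prec b\},\\
Z_p=\overline{\{A^{-1}:A\in\cL_p\cap\fh^\times\Pi\}}\ \subset\ \Pi^{-1}\fh .
\end{gather*}
Thus $\Pi^{-1}\fh$ replaces $\fb$ and $\Pi^{-1}\fh^\times$ replaces $\fb^\times$. The coordinate $M_{ab}^{(k)}$ still has weight $\tau_a-\nu_b$. Proposition \ref{prop-shift} holds as before, since the relevant $\iota_k$ fix $\Pi$.

For a trivial lift, $\cL_p\Pi^{-1}=\cI\oplus\fu\Pi^{-1}$ is a subring of $\fh$, and it contains the inverses of its elements in $\fh^\times$. So in that case
\be\label{trivialZ}
Z_p=\Pi^{-1}\cI\oplus\Pi^{-1}\fu\,\Pi^{-1}.
\ee
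This is a coordinate subspace with no condition on the diagonal blocks. Its multidegree is a product of allowed rates.

\subsection*{Divisor equations}
On $\Pi^{-1}\fh^\times$ the determinant is $t^\kappa$ times a unit, where $\kappa$ is $N$ minus the number of species. Let $D$ be the sum of $\lfloor(p_{w_i}-p_{w_{i+1}})/N\rfloor$ over the descents and ties. Let $f_p$ be the coefficient of $t^{\kappa+D}$ in $\det M_{I,J}$, with $I$ and $J$ defined from the ascents as before.

Every nonzero coefficient of a matrix $A\in\cL_p$ again has length at most $N-1$. So the proof of Lemma \ref{lem-minor} shows that, on $Z_p\cap\Pi^{-1}\fh^\times$, the polynomial $f_p$ is a unit times a product of one coefficient of $A=M^{-1}$ for each descent and each tie.

At a tie, $w_i$ is the cyclic predecessor of $w_{i+1}$ in their species. The corresponding coefficient then occupies the place of a nonzero coefficient of $\Pi$, so it does not vanish on $\fh^\times\Pi$. Only the descents contribute zeros, and the proof of Theorem \ref{th-div} applies unchanged. Hence $F_\bw=[Z_p]/r^{d(p)}$ is a rotation invariant solution of the master equation.

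\subsection*{Positivity}
In Proposition \ref{prop-proper}, let the $g_j$ run through all coordinates of the diagonal blocks. The proof is the same, because eq.(\ref{trivialZ}) gives $V_p=0$ for trivial lifts. The remaining coordinates have weights $r_{ab}$ with $a\prec b$. So $[Z_p]$ is a polynomial in the allowed rates with nonnegative integer coefficients. Since $F_{12\dots N}$ is a product of allowed rates, Theorem \ref{th-general} follows. \qed

\begin{remark}
Suppose that $\tau_a$ and $\nu_a$ depend only on the species of $a$. Relabeling a species cyclically is then a symmetry of the process, so all labelings of an unlabeled configuration are equally likely. Hence Theorem \ref{th-general} also holds for the model of \cite{C} with indistinguishable particles and arbitrary content.
\end{remark}

\appendix

\section{Schubert polynomials}\label{app-schubert}

Let $\partial_i$ be the divided difference in $x_i,x_{i+1}$, and let $\partial_\sigma$ be the composition of these along a reduced word of $\sigma$. For $\sigma\in\mathcal S_m$, with $\sigma_0$ the longest element,
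$$
\fS_\sigma({\bf x},{\bf y})=\partial_{\sigma^{-1}\sigma_0}\prod_{i+j\leq m}(x_i-y_j).
$$
We need three classical facts \cite{Mac}.
\begin{enumerate}
\item[(S1)] The $\fS_\sigma$, $\sigma\in\mathcal S_\infty$, form a basis of $\bZ[{\bf x},{\bf y}]$ over $\bZ[{\bf y}]$. The coefficient of $\fS_\sigma$ in $f$ is $(\partial_\sigma f)|_{{\bf x}={\bf y}}$.
\item[(S2)] $\fS_\sigma$ vanishes under $x_i=y_{\rho(i)}$ unless $\sigma\leq\rho$ in the Bruhat order. In particular it vanishes at the longest element of $\mathcal S_N$ unless $\sigma\in\mathcal S_N$.
\item[(S3)] For $\sigma\in\mathcal S_N$ the degree of $\fS_\sigma$ in $x_k$ is at most $N-k$.
\end{enumerate}

Let $B_-$ and $B_+$ be the groups of invertible lower and upper triangular matrices. Let $Q_i\supset B_-(\bC)$ be the minimal parabolic subgroup mixing rows $i$ and $i+1$. We use the sweeping formula, which goes back to Joseph \cite{J} (see also \cite{Br,KZ}). If $X$ is an irreducible torus stable variety of matrices, stable under left multiplication by $B_-(\bC)$, then
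\be\label{sweep}
\partial_i[X]=k\,[Q_iX]
\ee
for an integer $k\geq0$. Here $k$ is the degree of $Q_i\times^{B_-}X\to Q_iX$, taken to be zero when the dimension drops.

\begin{lemma}\label{lem-graham}
Let $R$ be a finite dimensional commutative $\bC$-algebra. Give the coordinates of the entry $(i,j)$ of $\Mat_m(R)$ the weight $x_i-y_j$. Let $X\subset\Mat_m(R)$ be an irreducible variety, stable under $B_-(\bC)$ on the left and under $B_+(R)$ on the right. Then the coefficients of $[X]$ in the basis $\fS_\sigma({\bf x},{\bf y})$ lie in $\bN[y_2-y_1,y_3-y_2,\dots]$.
\end{lemma}
\begin{proof}
Adding unconstrained rows at the bottom and columns on the right preserves both the hypotheses and $[X]$. So we may assume that only permutations in $\mathcal S_m$ occur. The variety $Q_iX$ satisfies the same hypotheses as $X$. By (S1) and eq.(\ref{sweep}), it is therefore enough to show that $[X]|_{{\bf x}={\bf y}}$ has the required form.

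The subtorus ${\bf x}={\bf y}$ acts by conjugation and fixes the identity matrix. Let $\Omega$ be the open set of matrices whose leading principal minors are units. Gauss decomposition gives an equivariant isomorphism $\Omega\simeq U_-(R)\times B_+(R)$, where $U_-$ is the lower unitriangular group. By invariance on the right, $X\cap\Omega\simeq X_0\times B_+(R)$ for some $X_0\subset U_-(R)$, possibly empty.

By (M4), $[X]|_{{\bf x}={\bf y}}$ is the multidegree of $X_0$ in the affine space $U_-(R)$. The weights of that space are the $y_i-y_j$ with $i>j$, so (M3) completes the proof.
\end{proof}

\begin{remark}
The coefficient of $\fS_\sigma({\bf x})\fS_\rho(-{\bf y})$ in $[X]$ is the constant term of the polynomial obtained by applying $\partial_\sigma$ in ${\bf x}$ and $\partial_\rho$ in $-{\bf y}$. By eq.(\ref{sweep}) and its analogue for columns, it is a nonnegative integer. For $X_p$ and $X_p\times Y$ this recovers Defant's expansion \cite{D}.
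\end{remark}

\section{Technical results}\label{app-tech}

\begin{proof}[Proof of Proposition \ref{prop-rec}]
Let $J$ be the complement of $I$. The subtorus $\tau_b=\nu_b$ ($b\in J$) is a product $T_I\times T_J$. Here $T_I$ rescales the rows and columns in $I$, and $T_J$ acts by conjugation, with weights $\xi_b$. It fixes the diagonal matrix with ones in $J$ and zeros in $I$.

On the open set $\Omega\subset\fb$ where $M_{JJ}$ is invertible, take as new coordinates
\begin{gather*}
M'=M_{II}-M_{IJ}M_{JJ}^{-1}M_{JI},\\
U=M_{IJ}M_{JJ}^{-1},\qquad V=M_{JJ}^{-1}M_{JI},\qquad S=M_{JJ}^{-1}.
\end{gather*}
These are again the blocks of an upper triangular matrix. Let $\mathbb V$ be the vector space of triples $(U,V,S)$. When $M'$ is invertible, $A=M^{-1}$ has the blocks
\be\label{blocks}
\begin{aligned}
A_{II}&=M'^{-1},& A_{IJ}&=-M'^{-1}U,\\
A_{JI}&=-VM'^{-1},& A_{JJ}&=S+VM'^{-1}U .
\end{aligned}
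\ee
Let $\widetilde Z$ be the closure of $Z_p\cap\Omega$ in the new coordinates, and put $Z'=Z_{p|_I}$. Then $\widetilde Z\subset Z'\times\mathbb V$, with codimension $e=\deg q$. By (M4), $[\widetilde Z]$ is the specialization of $[Z_p]$ at $\lambda=1$.

For a fixed invertible $M'\in Z'$, eq.(\ref{blocks}) defines a $T_J$-equivariant automorphism of $\mathbb V$. It takes the fiber of $\widetilde Z$ to the coordinate subspace given by the remaining conditions $A_{ab}\in t^{d_{ab}}\cO$. So the general fiber has $T_J$-multidegree $q(\xi)$.

As $T_J$ acts trivially on $Z'$, the equivariant Chow group of $Z'\times\mathbb V$ is $A^{T_I}_*(Z')\otimes\bZ[\xi]$. The group $A_k^{T_I}(Z')$ is zero for $k>\dim Z'$, and it is generated by the fundamental class for $k=\dim Z'$. So the class of $\widetilde Z$ has degree at most $e$ in $\xi$. Its part of degree $e$ is a polynomial in $\xi$ times the fundamental class of $Z'$. Restriction to a general fiber identifies this polynomial as $q(\xi)$.

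Pushing forward to the ambient space gives the first assertion. The second follows on dividing by $r^{d(p)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-limits}]
Under the substitution (\ref{subst}), the denominator of $G_j$ is a product of linear forms. Its degree in $\lambda$ does not drop if we also set $\nu_a=\tau_a$ for $a\in I$, and then $G_j$ becomes $1$. So $G_j$ has degree at least $0$ in $\lambda$. These degrees add up to $0$ by Proposition \ref{prop-rec}. Hence each is $0$, the limit $G_j^I$ exists, and it equals $1$ at $\bnu=\btau$.

The leading coefficients of the $P_j$ multiply to $q(\xi)[Z_{p|_I}]$, for $p$ minimal. This is $q(\xi)\hpsi_{\bw|_I}$ times a product of rates. By unique factorization, we can distribute the prime factors of $F_{\bw|_I}$ so that $G_j^I$ is the product of those assigned to $j$, times a function of $\xi$ and a Laurent monomial in the rates. This extra factor equals $1$ at $\bnu=\btau$, so it is identically $1$.

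For the last assertion, set $\tau_b=\nu_b$ equal to $\xi_b/(\epsilon\eta)$ for $b\notin I$, and to $\xi_b/\epsilon$ for $b\in I\setminus I'$. Then $G_j$ is a Laurent polynomial in $\epsilon,\eta$ divided by a polynomial with nonzero constant term. It has the finite limit $G_j^I$ as $\eta\to0$, and the finite limit $G_j^{I'}$ as $\epsilon\to0$. So no negative powers occur, and $G_j$ is regular at $\epsilon=\eta=0$. Evaluating it there in the two possible orders gives $(G_j^I)^{I'}=G_j^{I'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
E.~Aas and J.~Sj\"ostrand, \emph{A product formula for the TASEP on a ring}, arXiv:1312.2493.

\bibitem{AM}
C.~Arita and K.~Mallick, \emph{Matrix product solution of an inhomogeneous multi-species TASEP}, J. Phys. A \textbf{46} (2013), 085002.

\bibitem{AL}
A.~Ayyer and S.~Linusson, \emph{An inhomogeneous multispecies TASEP on a ring}, Adv. in Appl. Math. \textbf{57} (2014), 21--43.

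\bibitem{Br}
M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{C}
L.~Cantini, \emph{Inhomogenous multispecies TASEP on a ring with spectral parameters}, arXiv:1602.07921.

\bibitem{D}
C.~Defant, \emph{Schubert positivity for the inhomogeneous TASEP on a ring}, arXiv:2612.35056.

\bibitem{Der}
B.~Derrida, \emph{An exactly soluble non-equilibrium system: the asymmetric simple exclusion process}, Phys. Rep. \textbf{301} (1998), 65--83.

\bibitem{DZ}
P.~Di~Francesco and P.~Zinn-Justin, \emph{Inhomogeneous model of crossing loops and multidegrees of some algebraic varieties}, Comm. Math. Phys. \textbf{262} (2006), 459--487.

\bibitem{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FM}
P.~A.~Ferrari and J.~B.~Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. \textbf{35} (2007), 807--832.

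\bibitem{F}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{G}
W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem{J}
A.~Joseph, \emph{On the variety of a highest weight module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem{Ka}
V.~Karimipour, \emph{Multispecies asymmetric simple exclusion process and its relation to traffic flow}, Phys. Rev. E \textbf{59} (1999), 205.

\bibitem{KW}
D.~Kim and L.~K.~Williams, \emph{Schubert polynomials, the inhomogeneous TASEP, and evil-avoiding permutations}, Int. Math. Res. Not. (2023), arXiv:2106.13378.

\bibitem{KM}
A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. \textbf{161} (2005), 1245--1318.

\bibitem{KZ}
A.~Knutson and P.~Zinn-Justin, \emph{A scheme related to the Brauer loop model}, Adv. Math. \textbf{214} (2007), 40--77.

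\bibitem{Lam}
T.~Lam, \emph{The shape of a random affine Weyl group element and random core partitions}, Ann. Probab. \textbf{43} (2015), 1643--1662.

\bibitem{LW}
T.~Lam and L.~K.~Williams, \emph{A Markov chain on the symmetric group that is Schubert positive?}, Exp. Math. \textbf{21} (2012), 189--192.

\bibitem{Mac}
I.~G.~Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\end{thebibliography}

\end{document}
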